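\documentclass[12pt]{article}
\usepackage{latexsym,amsmath,amssymb}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathbb K}
\newcommand{\x}{\mathbf x}
\newcommand{\G}{\mathcal G}
\newcommand{\init}{\operatorname{in}}
\newcommand{\first}{\operatorname{first}}
\newcommand{\last}{\operatorname{last}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newenvironment{pf}[1][Proof]{\par\medskip\noindent{\sl #1: }}%
  {\hspace*{\fill}$\Box$\par\medskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title{\bf Edges of the Graph of Monomial Ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Altmann and Sturmfels determined the neighbors of a square-free ideal in
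the graph of monomial ideals and showed that the square-free neighbors
arise from generalized bistellar flips. We give a short proof. Every edge
ideal at such a vertex has an explicit vector space basis which displays
both of its initial ideals. We also shorten the proofs that an edge has a
unique direction and that positively graded Hilbert schemes give induced
subgraphs.
\end{abstract}

\section{Lines of monomials}\label{lines}

An ideal in $S=\K[\x]=\K[x_1,\dots,x_n]$, where $\K$ is any field, has
finitely many initial monomial ideals. Altmann and Sturmfels \cite{AS} call
two monomial ideals {\em adjacent} if they are the only two initial
monomial ideals of some ideal. This defines their graph $\G$ of monomial
ideals.

Their paper contains four theorems. We regard as the main one the
classification of the edges at a square-free vertex by flips
\cite[Theorem 19]{AS}, together with \cite[Theorem 17]{AS} on which it
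rests. These are Theorems \ref{flip} and \ref{basis} below. The other two,
\cite[Theorems 8 and 11]{AS}, are proved in Section \ref{gradings}. No
result of \cite{AS} is assumed.

The only earlier proof of the classification known to us is the original
one, which works with ideal generators. It compares S-pairs with
homomorphisms, verifies a second Gr\"obner basis by an iteration, and
imports a calculation from \cite{AC}. It then checks in three steps that
the flip of a complex is a complex and has the right ideal. We work with a
vector space basis. The second initial ideal then comes as a list of all
its monomials, and the flip is read off from that list. The second
Gr\"obner basis verification and the three steps are no longer needed.

\medskip\noindent
{\bf Definition.} A {\em direction} is a primitive vector
$c=c^+-c^-\in\Z^n$ whose positive and negative parts are both non-zero. A
{\em $c$-line} is a set of monomials with exponents in
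$(u+\Z c)\cap\N^n$. It is finite, and we order it so that $\x^{u+c}$
follows $\x^u$. A polynomial is {\em $c$-homogeneous} if its monomials lie
on one line. An ideal is {\em $c$-homogeneous} if it is generated by such
polynomials.
\medskip

A term order selects either the first monomial of every $c$-homogeneous
polynomial or the last monomial of every one, and both cases occur. So the
initial ideals of a $c$-homogeneous ideal $I$ are the spans $\first(I)$ and
$\last(I)$ of the first and of the last monomials of its $c$-homogeneous
elements.

The monomials outside a monomial ideal $M$ are called {\em standard}. We
describe the {\em Schubert scheme} $\Omega_c(M)$ by its points over a
$\K$-algebra $R$. They are the $c$-homogeneous ideals $I\subseteq R[\x]$
such that the standard monomials are an $R$-basis of $R[\x]/I$, and each
monomial of $M$ is congruent modulo $I$ to a combination of later standard
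monomials on its line. This is the monic reduced Gr\"obner basis condition
by which the scheme is defined in \cite[\S 2]{AS}. Over a field it says
$\first(I)=M$. Put
$\Omega_c(M_1,M_2)=\Omega_c(M_1)\cap\Omega_{-c}(M_2)$.

The following standard reduction is \cite[Proposition 3]{AS}. We recall the
argument.

\begin{lemma}\label{wall}
Distinct monomial ideals $M_1,M_2$ are adjacent if and only if
$\Omega_c(M_1,M_2)$ has a $\K$-point for some direction $c$.
\end{lemma}

\begin{pf}
The ``if'' part was just explained. Conversely, let $M_1,M_2$ be the only
initial monomial ideals of $J$. For a term order $\prec$, let $C_\prec$ be
the closure of $\{\omega\in\R^n_{>0}:\init_\omega(J)=\init_\prec(J)\}$. By
\cite[\S 2]{FJT}, these are $n$-dimensional rational polyhedral cones
covering $\R^n_{\geq0}$, distinct ones have disjoint interiors, and
$\init_\prec(\init_\omega(J))=\init_\prec(J)$ for $\omega\in C_\prec$.
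Here there are two cones, so they are the parts into which a hyperplane
$c^\perp$ cuts the orthant, for some direction $c$. Choose
$\omega\in c^\perp\cap\R^n_{>0}$ orthogonal to no lattice vector outside
$\Z c$. Then $\init_\omega(J)$ is $c$-homogeneous and has the initial ideals
$M_1$ and $M_2$. It lies in $\Omega_c(M_1,M_2)$ or in
$\Omega_{-c}(M_1,M_2)$.
\end{pf}

\section{Positive gradings}\label{gradings}

A grading $\deg:\Z^n\to\Z^q$ is {\em positive} if $1$ is the only monomial
of degree zero. For instance, each direction $c$ gives a positive grading by
$\Z^n/\Z c\cong\Z^{n-1}$. The scheme $\Hilb_h$ parametrizes the
homogeneous ideals whose quotient has Hilbert function $h$.

\begin{theorem}\label{unique}
Let $M_1\neq M_2$ be monomial ideals and $c,c'$ directions, with
$\Omega_c(M_1,M_2)\neq\emptyset$. Then $M_1$ and $M_2$ have the same
$(\Z^n/\Z c')$-graded Hilbert function if and only if $c'=\pm c$, and
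$\Omega_{c'}(M_1,M_2)$ is empty unless $c'=c$.
\end{theorem}

\begin{theorem}\label{induced}
For a positive grading, any two adjacent monomial ideals in $\Hilb_h$ are
the initial ideals of a $c$-homogeneous ideal in $\Hilb_h$, for some
direction $c$.
\end{theorem}

Both theorems come from one exchange property.

\begin{lemma}\label{exchange}
Let $M_1\neq M_2$ and $\Omega_c(M_1,M_2)\neq\emptyset$.
\begin{itemize}
\item[\rm(a)] Every monomial of $M_1\setminus M_2$ is followed, somewhere
on its $c$-line, by a monomial of $M_2\setminus M_1$.
\item[\rm(b)] If $M_1$ and $M_2$ have the same Hilbert function for a
positive grading, then $\deg(c)=0$.
\end{itemize}
\end{lemma}

\begin{pf}
(a) After extending $\K$, pick $I\in\Omega_c(M_1,M_2)$. For
$\x^u\in M_1\setminus M_2$, the ideal $I$ contains $\x^u$ plus a combination
of later monomials outside $M_1$. The last monomial of this polynomial lies
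in $M_2$, so it is one of the later ones.

(b) Suppose $\deg(c)\neq0$. By positivity, $0$ is not in the convex hull
of the $\deg(x_i)$. Hence the linear forms $\ell$ on $\R^q$ which are
positive on all $\deg(x_i)$ form a non-empty open set, and one of them has
$\ell(\deg c)\neq0$. Replacing $(M_1,M_2,c)$ by $(M_2,M_1,-c)$ if necessary,
assume $\ell(\deg c)<0$. Among the degrees in which $M_1$ and $M_2$ differ,
take one that minimizes $\ell$. Since the Hilbert functions agree, some
monomial of this degree lies in $M_1\setminus M_2$. Part (a) now gives a
monomial of $M_2\setminus M_1$ with a smaller value of $\ell$, a
contradiction.
\end{pf}

\begin{pf}[Proof of Theorem \ref{unique}]
Passing to an initial ideal preserves Hilbert functions. So those of $M_1$
and $M_2$ agree modulo $\Z c'$ whenever $c'=\pm c$ or
$\Omega_{c'}(M_1,M_2)\neq\emptyset$. If they agree, then
Lemma \ref{exchange}(b) gives $c\in\Z c'$, that is, $c'=\pm c$. Finally,
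suppose $\Omega_{-c}(M_1,M_2)=\Omega_c(M_2,M_1)$ is non-empty. Then
Lemma \ref{exchange}(a) also holds with $M_1,M_2$ interchanged, and every
monomial in their symmetric difference is followed by another. This is
impossible because lines are finite.
\end{pf}

\begin{pf}[Proof of Theorem \ref{induced}]
Lemma \ref{wall} provides an ideal $I\in\Omega_c(M_1,M_2)$. Since
$\deg(c)=0$ by Lemma \ref{exchange}(b), it is homogeneous for $\deg$. It has
the Hilbert function of its initial ideal $M_1$.
\end{pf}

Part (b) of the lemma is \cite[Lemma 12]{AS}, and the use of a linear form
and a lowest degree is taken from there. Part (a) is a familiar normal form
argument; compare \cite[\S 3]{MT} for binomial ideals. It replaces both the
induction in \cite[Lemma 12]{AS} and the bijection between the monomials of
$M_1$ and $M_2$ constructed in \cite[Lemma 13]{AS}. Hering and Maclagan
\cite[Proposition 3.2]{HM}, following Evain, obtain such a bijection with
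further properties. None is needed here.

\section{Square-free ideals}\label{squarefree}

Let $X$ be a simplicial complex on $[n]=\{1,\dots,n\}$. We identify subsets
of $[n]$ with their incidence vectors. The Stanley--Reisner ideal $M=M_X$
contains $\x^w$ exactly when $\supp(w)$ is a non-face of $X$. Fix
$c\in\Z^n$ with $c^+,c^-\neq0$; it need not be primitive in this section.

\medskip\noindent
{\bf Notation.} Put $a=\supp(c^+)$, $b=\supp(c^-)$, and
\[
w^\circ\;=\;\supp(w)\setminus(a\cup b)\qquad\text{for } w\in\N^n .
\]
{\em The set $w^\circ$ is constant along each $c$-line.} If $c^-=b$, let
\begin{align*}
N&=\{\,f\subseteq[n]\setminus(a\cup b)\;:\;a\cup f\in X,\;\;
       a\cup f\cup b\notin X\,\},\\
\tilde N&=\{\,f\in N\;:\;a\cup f\cup b'\notin X
       \text{ for some } b'\subsetneq b\,\}.
\end{align*}
If $c^-\neq b$, let $N=\tilde N=\emptyset$. Up to adjoining $a$ to each
member, these are the sets of Altmann and Christophersen \cite{AC}.

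\medskip\noindent
{\bf Definition.} A function $\mu$ from the subsets of
$[n]\setminus(a\cup b)$ to a $\K$-algebra $R$ is {\em admissible} if it
vanishes outside $N\setminus\tilde N$, and $\mu(f')=\mu(f)$ whenever
$f'\subseteq f$ both lie in $N$.
\medskip

Let $F_1,\dots,F_m$ be those connected components of the poset
$(N,\subseteq)$ which miss $\tilde N$. An admissible function is a free
choice of one value on each $F_i$. Given such a function, set
\[
g_w\;=\;\x^w+\mu(w^\circ)\,\x^{w+c}\qquad\text{for every monomial }
\x^w\in M .
\]
This is a polynomial. Indeed, if $\mu(w^\circ)\neq0$, then $c^-=b$ and
$w^\circ\in N\setminus\tilde N$. The non-face $\supp(w)$ must therefore
contain $b$, and $w+c\in\N^n$.

\begin{theorem}\label{basis}\mbox{}
\begin{itemize}
\item[\rm(a)] The $g_w$ are an $R$-basis of an ideal $I_\mu$, and
$\mu\mapsto I_\mu$ is an isomorphism of schemes
$\mathbb A^m\to\Omega_c(M)$.
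\item[\rm(b)] Let $R=\K$ and $F=\{f:\mu(f)\neq0\}$. Then $\last(I_\mu)$ is
the space $M_F$ with basis
\begin{equation}\label{list}
\{\,\x^w:\x^w\in M,\;w^\circ\notin F\,\}\;\cup\;
\{\,\x^{w+c}:\x^w\in M,\;w^\circ\in F\,\}.
\end{equation}
\item[\rm(c)] The elements of $\Hom_S(M,S/M)$ of degree $c$ are the maps
$\varphi_\mu:\x^w\mapsto\mu(w^\circ)\,\x^{w+c}$, each for a unique
admissible $\mu$ with values in $\K$.
\end{itemize}
\end{theorem}

Admissible functions are produced by the next lemma. Like part (c), it is
essentially \cite[Proposition 4(i)]{AC}.

\begin{lemma}\label{coeff}
Let $\lambda$ be an $R$-valued function on the non-faces of $X$ such that
\begin{itemize}
\item[\rm(i)] $\lambda(u)=0$ unless $\x^{u+c}$ is a standard monomial, and
\item[\rm(ii)] $\lambda(u)=\lambda(v)$ if $u\subseteq v$ and $\x^{v+c}$ is a
standard monomial.
\end{itemize}
Then there is an admissible $\mu$ with $\lambda(u)=\mu(u^\circ)$ for all
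non-faces $u$.
\end{lemma}

\begin{pf}
Put $\mu(f)=\lambda(a\cup f\cup b)$ for $f\in N$, and $\mu(f)=0$ otherwise.
For $f\in N$ the monomial $\x^{(a\cup f\cup b)+c}$ has support $a\cup f$, so
it is standard. By (ii),
\begin{equation}\label{down}
\lambda(u)=\mu(f)\quad\text{for all } f\in N
\text{ and all non-faces } u\subseteq a\cup f\cup b .
\end{equation}
Taking $u=a\cup f'\cup b$ gives $\mu(f')=\mu(f)$ for $f'\subseteq f$ in $N$.
If $f\in\tilde N$, take a non-face $u=a\cup f\cup b'$ with $b'\subsetneq b$.
Then $u+c\notin\N^n$, so $\mu(f)=0$ by (i). Thus $\mu$ is admissible.

Let $u$ be a non-face. If $u^\circ\in N$, then $\lambda(u)=\mu(u^\circ)$ by
(\ref{down}). Otherwise $c^-\neq b$ or $a\cup u^\circ\notin X$. In either
case $\x^{u+c}$ is not a standard monomial, and
$\lambda(u)=0=\mu(u^\circ)$.
\end{pf}

\begin{pf}[Proof of Theorem \ref{basis}]
(a) We first show that the span $I_\mu$ of the $g_w$ is an ideal. Let
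$\x^w\in M$ and $z\geq w$ coordinatewise. If $\mu(z^\circ)=\mu(w^\circ)$,
then $\x^{z-w}g_w=g_z$. If not, then $a\cup z^\circ\notin X$, since
otherwise $w^\circ\subseteq z^\circ$ would both lie in $N$. Hence
$\mu(z^\circ)=0$, and the monomials $\x^z$ and $\x^{z+c}$ of $\x^{z-w}g_w$
both lie in $M$. They are therefore equal to $g_z$ and $g_{z+c}$. So
$I_\mu$ is an ideal. On each line, the $g_w$ and the standard monomials
together form a unitriangular basis. Hence $I_\mu\in\Omega_c(M)$.

Conversely, let $I$ be an $R$-point of $\Omega_c(M)$. A non-face $u$ is a
$0/1$-vector, so $u+2c\notin\N^n$. Hence $I$ contains a unique polynomial
$\x^u+\lambda(u)\x^{u+c}$ satisfying (i). For $u\subseteq v$ we get
\[
\x^{v-u}\big(\x^u+\lambda(u)\x^{u+c}\big)-\big(\x^v+\lambda(v)\x^{v+c}\big)
\;=\;\big(\lambda(u)-\lambda(v)\big)\x^{v+c}\;\in\;I,
\]
which gives (ii). With $\mu$ from Lemma \ref{coeff}, the ideal $I$ contains
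$g_u$ for all non-faces $u$. Each $g_w$ is a monomial times $g_{\supp(w)}$,
so $I\supseteq I_\mu$. Both are complements to the span of the standard
monomials, so $I=I_\mu$. For $f\in N$, the value $\mu(f)$ is determined by
the normal form of $\x^{a\cup f\cup b}$. Thus $\mu\mapsto I_\mu$ is a
bijection on $R$-points, and it is natural in $R$.

(b) The last monomials of the $g_w$ are those in (\ref{list}). They are
distinct, because on a given line the $g_w$ are either all monomials or all
binomials. So they cannot cancel, and the last monomial of every
$c$-homogeneous element of $I_\mu$ is among them.

(c) A homomorphism of degree $c$ sends $\x^u$ to $\lambda(u)\x^{u+c}$ with
$\lambda$ as in (i), and $S$-linearity gives (ii). By Lemma \ref{coeff} it
equals some $\varphi_\mu$, and $\mu$ is determined as in (a). Conversely,
each $\varphi_\mu$ is $S$-linear, since we saw in (a) that
$\mu(z^\circ)\neq\mu(w^\circ)$ forces $\x^{z+c}\in M$.
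\end{pf}

The $g_u$, for non-faces $u$, are the generators of the ideal $I_\lambda$ in
\cite{AS}, and their last monomials are the generators of $M'_X(\lambda)$
there. So Theorem \ref{basis} contains \cite[Theorem 17]{AS}. The sets
$\{a\cup f:f\in F_i\}$ are the components $N^i$ of \cite{AS}, because an
open simplex meets the closure of another exactly when it is a face of it.

By Lemma \ref{wall}, {\em the neighbors of $M$ in direction $c$ are the
ideals $M_F$, where $F$ is a non-empty union of some of the $F_i$}. This is
\cite[Corollary 18]{AS}. There are exactly $2^m-1$ of them, since for
$f\in N$ the standard monomial $\x^{(a\cup f\cup b)+c}$ lies in $M_F$ if and
only if $f\in F$.

\section{Flips}\label{flips}

It remains to decide which $M_F$ are square-free. Write $2^a$ for the set of
all subsets of $a$, and $\partial a$ for the set of proper subsets. For
families of sets, put $Y*Z=\{y\cup z:y\in Y,\,z\in Z\}$.

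\begin{theorem}\label{flip}
Let $F$ be a non-empty union of some of the $F_i$. The ideal $M_F$ is
square-free if and only if $c=a-b$ and the following equivalent conditions
hold:
\begin{itemize}
\item[\rm(A)] $X\cap(F*\{b\})=\emptyset$;
\item[\rm(B)] $X\cap(2^a*F*\{b\})=\emptyset$;
\item[\rm(C)] $X\cap(2^a*F*2^b)=2^a*F*\partial b$.
\end{itemize}
In that case $M_F$ is the Stanley--Reisner ideal of the simplicial complex
\[
X'\;=\;\big(X\setminus(2^a*F*\partial b)\big)\;\cup\;(\partial a*F*2^b).
\]
\end{theorem}

\begin{pf}
Since $X$ is closed under taking subsets, (A) is equivalent to (B). Since
$F\subseteq N\setminus\tilde N$, we have $c^-=b$ and
$2^a*F*\partial b\subseteq X$. So (B) is equivalent to (C).

Suppose $M_F$ is square-free, and let $f\in F$. The monomial
$\x^{(a\cup f\cup b)+c}\in M_F$ has support $a\cup f$, so
$\x^{a\cup f}\in M_F$. By (\ref{list}), we have $a\cup f=w+c$ for some
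$\x^w\in M$. This forces $c^+=a$ and $w=f\cup b$. Hence $f\cup b\notin X$,
which is (A).

Conversely, assume $c=a-b$ and (C). Among the monomials $\x^w$ with
$w^\circ\in F$, condition (C) says that $M$ contains exactly the multiples
of $\x^b$. By (\ref{list}), $M_F$ contains exactly the multiples of $\x^a$
among them. On all other monomials, $M$ and $M_F$ agree. So $\x^w\in M_F$ if
and only if $\supp(w)\notin X'$. Since $M_F$ is an ideal, $X'$ is a
simplicial complex and $M_F=M_{X'}$.
\end{pf}

\begin{example}\rm
If $X$ has the facets $123$ and $124$, and $c=(1,1,-1,-1)$, then
$F=N=\{\emptyset\}$ and (A) holds. The ideal
$\langle x_3x_4+x_1x_2\rangle$ exchanges the two diagonals of a square. If
$X$ consists of two isolated vertices and $c=(1,-1)$, then again
$F=N=\{\emptyset\}$, but (A) fails. The ideal $\langle x_1x_2+x_1^2\rangle$
leads to $M_F=\langle x_1^2\rangle$.
\end{example}

\section{Beyond positive gradings}\label{beyond}

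It is asked in \cite[\S 5]{AS} whether Theorem \ref{induced} extends to all
toric Hilbert schemes, where $h$ is the indicator function of $\deg(\N^n)$.
It does not, even for gradings by $\Z$.

\begin{example}\rm
Give $x,y,z,t$ the degrees $2,-2,1,3$. Each of
$M_1=\langle xy,z^2,t\rangle$ and $M_2=\langle xy,z,t^2\rangle$ has exactly
one standard monomial in every degree. They are the initial ideals of
$\langle xy,\,z-t,\,z^2\rangle$, so they are adjacent in direction
$c=(0,0,1,-1)$. By Theorem \ref{unique} no other direction joins $M_1$ to
$M_2$. Since $\deg(c)\neq0$, the monomials on a $c$-line have distinct
degrees. So every $c$-homogeneous ideal on this toric Hilbert scheme is
monomial, and none of them provides the edge.
\end{example}

\noindent
{\bf Problem.} For which non-positive gradings does the conclusion of
Theorem \ref{induced} hold for every $h$?

\medskip
The connectivity criterion \cite[Corollary 16]{AS} has a separate geometric
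proof, to which we have nothing to add.

\end{document}
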